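\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Unbounded temperature for a thermo-diffusive system\\ in an incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the uniform in time temperature bound for the thermo-diffusive system can fail when the fluid moves. For every Lewis number other than one, there is a smooth bounded incompressible flow in the plane in which front-like solutions with the Arrhenius or ignition reaction rate have unbounded temperature. In the opposite direction, we prove a uniform bound when the reaction rate at high temperatures exceeds a multiple of the square of the flow amplitude.
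\end{abstract}

\section{Introduction}

\subsubsection*{The thermo-diffusive system in a flow}

This paper concerns the size, for large times, of the non-negative solutions to
\be\label{sys}
\begin{aligned}
&\partial_t u+b\cdot\nabla u=\nu\Delta u-ug(v),\\
&\partial_t v+b\cdot\nabla v=\kappa\Delta v+ug(v),
\end{aligned}
\ee
in $\R^n$. The system describes a premixed flame in a fluid with a prescribed velocity $b(t,x)$. The unknowns are the fuel concentration $u$ and the temperature $v$. The diffusivities are positive, and their ratio $\kappa/\nu$ is the Lewis number. We call a flow $b$ \emph{admissible} if it is smooth, divergence free, and bounded on $[0,\infty)\times\R^n$ together with each of its derivatives. The rate $g\ge0$ is locally Lipschitz, and the initial conditions are continuous, with
\be\label{data}
0\le u_0\le K,\qquad 0\le v_0\le K.
\ee
Then $0\le u\le K$, and the solution exists as long as $v$ is bounded.

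If $\nu=\kappa$, the sum $u+v$ is a passive scalar, so that $v\le 2K$ for every rate and every flow. The basic a priori question about (\ref{sys}) is whether $v$ is still bounded uniformly in time when $\nu\neq\kappa$. The rates of main physical interest are the Arrhenius law
\be\label{arr}
g(v)=\gamma e^{-v_a/v}
\ee
and its versions with an ignition cut-off. They are bounded, so global existence is immediate and only the uniformity in time is at stake.

\subsubsection*{Global bounds on the solutions: a fluid at rest}

For $b=0$ the answer is positive in great generality. When $\nu\ge\kappa$, Martin and Pierre~\cite{MP} bounded $v$, for any $g$, by comparing the two heat kernels. When $\nu<\kappa$, Collet and Xin~\cite{CX} obtained a bound of order $\log\log t$ for power rates. Herrero, Lacey and Vel\'azquez~\cite{HLV} proved global existence for exponential rates, and Chen and Qi~\cite{CQ} found a uniform bound for $g(v)=v$ on the line.

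The first uniform bound for a general class of rates is due to La, Roquejoffre and Ryzhik~\cite{LRR}. They assumed that $cv\le g(v)\le C\exp(Zv^\rho)$ with $\rho<1$, and that $\inf(u_0+v_0)>0$. Leontev and Ryzhik~\cite{LR} removed the last assumption and replaced the lower bound on $g$ by
\be\label{liminf}
\liminf_{v\to\infty}g(v)>0,
\ee
which covers (\ref{arr}). Wang~\cite{W1} extended the uniform bound to the rates satisfying (\ref{liminf}) and
\be\label{growth}
g(v)\le C\exp(Zv^\rho),\qquad 0<\rho<\frac{\kappa}{\kappa-\nu};
\ee
see~\cite{DA} for bounded domains. By~\cite{W2}, larger exponents allow blow-up in finite time, at least for Lewis numbers close to one.

\subsubsection*{The case of a moving fluid}

Much less is known when $b\ne0$ and $\nu\ne\kappa$. Malham and Xin~\cite{MX} constructed global solutions to a reactive Boussinesq system, with bounds that grow in time. Fronts and quenching in shear flows with heat loss were studied in~\cite{BHKR,HR}, and uniform boundedness is recorded in~\cite{HR} as an open question. The uniform bounds listed above use the explicit heat kernels, and these are lost in a flow. One may think that this difficulty is only technical, since an incompressible flow neither compresses the gas nor increases the maximum of a passive scalar. We show that it is real, even in the case $\nu>\kappa$ that is elementary for a fluid at rest.

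\subsubsection*{The main results}

Our first result is that the temperature need not be bounded. We denote the points of the plane by $z=(x,y)$.

\begin{thm}\label{thm:main}
Let $n=2$ and $\nu\ne\kappa$. There is a constant $C_*=C_*(\nu,\kappa)$ such that for every $\gamma>0$ there exists an admissible flow $b$, with $\|b\|_{L^\infty}^2\le C_*\gamma$, that has the following property. Assume that, for some $\theta\ge0$,
\be\label{gbdd}
0\le g(v)\le\gamma\min(1,v)\ \hbox{ for all $v\ge0$},\qquad g(v)>0\ \hbox{ for $v>\theta$},
\ee
and that the initial conditions satisfy (\ref{data}) and, for some $y_1>0$,
\be\label{front}
u_0\le1,\qquad (u_0,v_0)=(1,0)\ \hbox{ for $y\ge y_1$},\qquad \inf_{y\le -y_1}v_0>\theta.
\ee
Then the solution to (\ref{sys}) is global, and $\limsup_{t\to\infty}\|v(t,\cdot)\|_{L^\infty}=+\infty$.
\end{thm}

The same flow works for all such rates and initial conditions, including the usual planar fronts with $u_0+v_0\equiv1$ and $\theta<1$. The theorem gives examples in every dimension $n\ge2$, by adding variables on which nothing depends.

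The second result shows that a flow can do this only if it is fast compared to the reaction. For a matrix field $\Psi$ we write $(\nabla\cdot\Psi)_j=\sum_i\partial_i\Psi_{ij}$.

\begin{thm}\label{thm:bound}
Let $n\ge1$, and let $b=b_0+\nabla\cdot\Psi$ be an admissible flow, where $b_0$ is bounded and $\Psi$ is smooth, bounded and antisymmetric. There is a constant $C^*$, depending only on $n,\nu,\kappa$ and $\|\Psi\|_{L^\infty}$, such that the following holds. Assume that
\be\label{fast}
\liminf_{v\to\infty}g(v)>C^*\|b_0\|_{L^\infty}^2,
\ee
and, if $\nu<\kappa$, that (\ref{growth}) holds. Then every solution to (\ref{sys})--(\ref{data}) is global, and $v$ is bounded on $[0,\infty)\times\R^n$.
\end{thm}

One may always take $\Psi=0$. Thus, for the law (\ref{arr}) with $v_a\ge1$, the two theorems identify the critical flow amplitude up to a constant factor: it is of order $\sqrt\gamma$. If the stream matrix of the flow is bounded, we may take $b_0=0$, and (\ref{fast}) becomes (\ref{liminf}). This applies to all flows that are periodic in space, after the mean is removed by a change of frame. For $b=0$ we recover the theorem of~\cite{W1}.

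For monotone rates, the two theorems give a complete answer.

\begin{cor}\label{cor:iff}
Let $n\ge2$ and $\nu\ne\kappa$. Let $g\not\equiv0$ be non-decreasing, with $g(0)=0$, and assume (\ref{growth}) if $\nu<\kappa$. All solutions to (\ref{sys})--(\ref{data}), in all admissible flows, are bounded if and only if $g(v)\to+\infty$ as $v\to+\infty$.
\end{cor}

Indeed, an unbounded rate of this kind satisfies (\ref{fast}) for every admissible flow, and a bounded one satisfies (\ref{gbdd}) for some $\gamma$ and $\theta$. So the bound of~\cite{LRR} survives in every admissible flow, while its extension to the Arrhenius and ignition rates does not.

The flow in Theorem~\ref{thm:main} depends on time and has infinitely many scales, and the growth that we obtain is very slow. We do not know whether a steady flow, or a solution of the equations of fluid motion, can have the same effect.

\subsubsection*{Outline of the proof and organization of the paper}

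The temperature at a point is at least the mean amount of heat collected by a Brownian particle, with diffusivity $\kappa$, that runs backward in time from that point. The reaction releases heat at this particle if the particle is in the hot gas and some fuel reaches it. We need to keep it hot, and bring it close to the fresh gas a great many times.

The first ingredient is a shear flow that acts as a filter. The probability of crossing a layer of width $d$ against this flow is about $e^{-qd}$ for our particle, and about $e^{-pd}$ for the fuel, with $p<q$. For $\nu>\kappa$ a uniform wind is enough. For $\nu<\kappa$ we use Taylor dispersion~\cite{Taylor}, which is known to reverse the effective Lewis number~\cite{DPA}. A passage at a distance $d$ from the fresh gas then earns heat of order $e^{-pd}$, at a much smaller risk $e^{-qd}$ of being cooled. Repeating it about $e^{(q-\beta)d}$ times, with $\beta$ small, produces a large temperature. The physical idea is close to that of heat recirculating burners~\cite{Weinberg}, with the flow in the role of the walls.

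The main difficulty is the repetition. In an incompressible flow the law of the particle spreads over ever larger regions, so we need many filters, placed at what we call sites. The sites must be sparse, because the fresh gas has to reach each of them without being burnt on the way. They must also be dense, because a protective wind has to blow between them, and it dilutes the law of the particle. A Cantor set of dimension $9/5$ in space-time meets both requirements. Multi-scale flows have been used for other purposes in, for instance,~\cite{Aiz,ACM}.

The filter and the flow that serves the Cantor set are built in Section~\ref{sec:aux}. In Section~\ref{sec:flow} we assemble the flow and deduce Theorem~\ref{thm:main} from three propositions, which are proved in Sections~\ref{sec:fuel}--\ref{sec:visit}. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}, which can be read independently. There, a fast reaction makes the fuel decay away from the cold gas faster than the probability of being cooled, and the competition goes the other way.

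\medskip
{\bf Notation.} In Sections~\ref{sec:aux}--\ref{sec:visit} we have $n=2$ and $\nu\ne\kappa$, we set $e_2=(0,1)$, and $|\cdot|$ is the maximum norm. The positive constants $c$ and $C$ in these sections may change from line to line and depend only on $\nu$ and $\kappa$, unless we say otherwise.

\section{Two auxiliary flows}\label{sec:aux}

We fix the numbers
\[
m=10^{18},\qquad \lambda=10^{20},\qquad \eps=\frac1{100\lambda},
\]
so that $m=\lambda/100=\lambda^{9/10}$. We also fix a smooth non-decreasing function $\omega$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

\subsection{A shear flow that favors the fuel}

The next lemma is the only place where we use that $\nu\ne\kappa$.

\begin{lem}\label{lem:shear}
There exist $\bar U>0$ and $A\ge0$ with $\bar U+A\le\eps/4$, numbers $k>0$, $\gamma_1>0$, $0<p<q$, and smooth positive $2\pi/k$-periodic functions $\varphi$, $\psi$ such that, with $U(x)=\bar U+A\sin kx$,
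\be\label{eig}
(\kappa\Delta-U\partial_y)\big(e^{qy}\varphi(x)\big)=0,\qquad
(\nu\Delta-U\partial_y)\big(e^{py}\psi(x)\big)=\gamma_1e^{py}\psi(x).
\ee
\end{lem}
{\bf Proof.} The identities (\ref{eig}) are preserved if we replace $U,p,q,\gamma_1,\varphi,\psi$ by $kU(kx)$, $kp$, $kq$, $k^2\gamma_1$, $\varphi(kx)$, $\psi(kx)$. We may therefore take $k=1$ and ignore the smallness of $\bar U+A$.

If $\nu>\kappa$, take $U\equiv\kappa$, $\varphi=\psi=1$, $q=1$ and $p\in(\kappa/\nu,1)$. If $\nu<\kappa$, let $\Lambda(a)$ be the principal eigenvalue of $a\partial_x^2-\sin x$ on the circle. By the Rayleigh formula, $\Lambda$ is non-negative, and it is strictly decreasing because the eigenfunctions are not constant. Choose $q>0$ so small that $\Lambda(\nu)+\nu q^2>\Lambda(\kappa)+\kappa q^2$, and set $A=1/q$ and $\bar U=(\Lambda(\kappa)+\kappa q^2)/q$. The principal eigenvalue of $\kappa\partial_x^2+\kappa q^2-qU$ is then zero. That of $\nu\partial_x^2+\nu p^2-pU$ is positive for $p=q$, and hence for some $p\in(0,q)$.~$\Box$

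\medskip
We will need to know where and when the fuel crosses a layer of this flow.

\begin{lem}\label{lem:cross}
There are $y_0>0$ and $C_0\ge1$ with the following property. Let $(\hat X,\hat Y)$ be the diffusion with generator $\nu\Delta-U\partial_y$ that starts at $(0,y_0)$, and let $\tau$ be its exit time from $\{0<y<d\}$. For every $d\ge y_0+1$ there exist $|x_d|\le C_0d$ and $0\le s_d\le C_0d$ such that the event
\[
\mathcal A=\Big\{\hat Y_\tau=d,\ \ \tau\le C_0d,\ \ \sup_{s\le\tau}|\hat X_s|\le C_0d,\ \ |\tau-s_d|\le1,\ \ |\hat X_\tau-x_d|\le1\Big\}
\]
satisfies $\E[e^{-\gamma_1\tau};\mathcal A]\ge cd^{-2}e^{-pd}$.
\end{lem}
{\bf Proof.} Choose $y_0$ with $e^{py_0}\min\psi\ge2\max\psi$. By (\ref{eig}), the process $e^{-\gamma_1s+p\hat Y_s}\psi(\hat X_s)$, stopped at $\tau$, is a bounded martingale. Therefore
\[
2\le 1+e^{pd}\,\E[e^{-\gamma_1\tau};\hat Y_\tau=d].
\]
The event $\{\tau>C_0d\}$ contributes at most $e^{-\gamma_1C_0d}$ to this expectation. The probability that $|\hat X|$ exceeds $C_0d$ before the time $C_0d$ is at most $2e^{-C_0d/(4\nu)}$. Both numbers are less than $e^{-pd}/4$ if $C_0$ is large. The remaining values of $(\tau,\hat X_\tau)$ are covered by $Cd^2$ unit squares, and we choose the one with the largest contribution.~$\Box$

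\subsection{A flow that carries a Cantor set}

Let $\cC$ be the set of non-negative integers whose digits in base $\lambda$ are all less than $m$. Given $r\ge1$, set $r_j=\lambda^jr$. We write the points of $r\cC^2$ as $P=(x_P,s_P)$, where $s$ is a time variable. The point $P^j$ is obtained by replacing with zero the digits of order less than $j$ in both coordinates of $P/r$. For $E\subset r\cC^2$, let $E^j=\{P^j:P\in E\}$. Then $s_{P^j}\le s_P$, and
\be\label{sep}
|P-P^j|\le r_j/100,\qquad |Q_1-Q_2|\ge r_j\ \hbox{ for distinct $Q_1,Q_2\in E^j$}.
\ee
To each $P$ we attach the trajectory $z_P(s)=(x_P,s-s_P)$, which rises with unit speed and crosses the line $y=0$ at the time $s_P$. Around it, we have the narrow and the wide cones
\[
\begin{aligned}
\cN_P^\pm&=\big\{(s,z):\ \pm(s-s_P)\ge2r,\ \ |z-z_P(s)|\le\eps|s-s_P|\big\},\\
\cW_P^\pm&=\big\{(s,z):\ \pm(s-s_P)\ge r,\ \ |z-z_P(s)|\le|s-s_P|/2\big\}.
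\end{aligned}
\]

\begin{lem}\label{lem:cantor}
For every $r\ge1$ and every finite $E\subset r\cC^2$ there are smooth divergence free fields $a_E^\pm(s,z)$ such that $a_E^\pm=e_2$ in $\bigcup_{P\in E}\cN_P^\pm$ and $a_E^\pm=0$ outside $\bigcup_{P\in E}\cW_P^\pm$. These fields and each of their derivatives are bounded by absolute constants.
\end{lem}
{\bf Proof.} For $w\in\R^2$, let $\xi[w](z)$ be a smooth divergence free field, linear in $w$, that equals $w$ for $|z|\le1/8$ and vanishes for $|z|\ge1/4$. It is obtained by cutting off a linear stream function. For $Q\in E^j$, set $\omega_{j,Q}(s)=\omega((s-s_Q)/r_j)$, and define
\be\label{aE}
a_E^+(s,z)=\sum_{j\ge0}\sum_{Q\in E^j}\big(\omega_{j,Q}(s)-\omega_{j+1,Q^{j+1}}(s)\big)\,\xi[e_2]\Big(\frac{z-z_Q(s)}{r_j}\Big).
\ee
By (\ref{sep}), the coefficient in (\ref{aE}) vanishes unless $r_j<s-s_Q<2r_{j+1}$. Hence, the terms of level $j$ are supported in $3r_j/4\le y\le3r_{j+1}$, and they have disjoint supports. At most two terms are non-zero at any point, which gives the bounds. If the term $(j,Q)$ is non-zero and $P^j=Q$, then $s-s_P\ge\max(r,0.99r_j)$ and $|z-z_P(s)|\le0.26r_j$. Thus, $(s,z)\in\cW_P^+$.

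Now let $(s,z)\in\cN_P^+$. Suppose that some term of level $j$ is non-zero at $(s,z)$, or that the coefficient of the term $(j,P^j)$ is non-zero. In both cases $s-s_P\le4r_{j+1}$, so that
\[
|z-z_{P^j}(s)|\le4\eps r_{j+1}+r_j/100\le r_j/8.
\]
It follows that, for every $j$, the level $j$ contributes $(\omega_{j,P^j}-\omega_{j+1,P^{j+1}})e_2$. The sum telescopes to $\omega_{0,P}\,e_2=e_2$.

Finally, $-E$ is a translate of a subset of $r\cC^2$, as we see by replacing each digit $i$ with $m-1-i$ up to a sufficiently high order. So $a^+_{-E}$ is defined by translation, and we set $a_E^-(s,z)=a^+_{-E}(-s,-z)$.~$\Box$

\section{The construction of the flow}\label{sec:flow}

The change of variables $(t,z)\to(R^2t,Rz)$ multiplies $b$ by $R$ and $g$ by $R^2$. It is therefore enough to prove Theorem~\ref{thm:main} for one value of $\gamma$. We take
\be\label{alpha}
\alpha=\frac{\eps}{4\max(\nu,\kappa)},\qquad \gamma=\min\Big(1,\gamma_1,\frac{\alpha\eps}2\Big),\qquad \beta=\frac{q-p}4.
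\ee
All the flows below are bounded by an absolute constant $B_0$.

\subsection{The backward particle}

Given $T_0\ge1$, we will define a flow for $T_0\le t\le T_0+S$. We use the backward time $s=T_0+S-t$ and the drift $a(s,z)=-b(t,z)$. As functions of $(s,z)$, the unknowns satisfy
\be\label{back}
\partial_su+a\cdot\nabla u+\nu\Delta u=ug(v),\qquad \partial_sv+a\cdot\nabla v+\kappa\Delta v=-ug(v).
\ee
The \emph{particle} is the process $Z=(X,Y)$ given by $dZ_s=a(s,Z_s)ds+\sqrt{2\kappa}\,dW_s$, with $Z_0=0$. If $(\mathcal F_s)$ is the filtration of the Brownian motion $W$, then
\be\label{FK}
v(s,Z_s)=\E\Big[v(S,Z_S)+\int_s^S(ug(v))(s',Z_{s'})\,ds'\ \Big|\ \mathcal F_s\Big].
\ee
We will use two classical facts. Since $\nabla\cdot a=0$, the argument of Nash~\cite{Nash} shows that
\be\label{nash}
\hbox{the density of $Z_s$ is at most $C/s$,}
\ee
whatever the flow. Next, since $|a|\le B_0$ and $0\le g\le1$, chaining the parabolic Harnack inequality~\cite{AS} gives $C_1=C_1(\nu)$ such that, for $r\ge1$ and $s,s'\in[0,S]$,
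\be\label{harnack}
u(s',z')\ge e^{-C_1r}u(s,z)\quad\hbox{if $r\le s-s'\le3r$ and $|z-z'|\le4r$.}
\ee

\subsection{The sites and the flow}

The main parameter is a large multiple $r$ of $2\pi/k$. We set
\be\label{param}
d=\max(1,2C_1/\beta)\,r,\qquad D=r_{j_0},\qquad I=\big\lceil e^{(q-\beta)d}\big\rceil.
\ee
The integer $j_0$ depends only on $\nu$ and $\kappa$. It is fixed in Lemma~\ref{lem:one}, and is so large that $D\ge40C_0d$. The interval $[0,S]$ consists of $I$ \emph{stages} $[S_{l-1},S_l]$, with $S_0=0$, followed by a \emph{final phase} $[S_I,S]$.

The stage $l$ depends on an integer $J=J_l$, which is taken sufficiently large in terms of $r$ and $S_{l-1}$. The symbols $O$, $o$ and $\asymp$ refer to the limit $J\to\infty$, with $r$ and $S_{l-1}$ fixed. Set $L=d^3r_J$. Let $\sigma_*$ and $\sigma$ be the numbers of the form $r_j$ in the intervals $[L^2/d^2,\lambda L^2/d^2)$ and $[10L,10\lambda L)$, respectively. Let $s_1<\dots<s_N$ be the first
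\[
N=\big\lceil L^2d^{-5}m^{-2J}\big\rceil
\]
points of $\sigma_*+\sigma\cC$. The \emph{sites} of this stage form the set $E_l$, which is the union of the \emph{blocks}
\[
G_i=(0,s_i)+\{P\in r\cC^2:\ P^J=0\},\qquad 1\le i\le N.
\]
Each block has $m^{2J}$ points, all within $r_J/100$ of $(0,s_i)$. We set $S_l'=s_1-3L$ and $S_l=s_N+10L$, and call $[S_{l-1},S_l']$ the \emph{waiting phase} and $[S_l',S_l]$ the \emph{active phase}.

We have $m^{2J}\asymp L^{9/5}$ and $N\asymp L^{1/5}$, and the $N$-th point of $\cC$ is at most $CN^{10/9}$. Hence,
\be\label{sizes}
S_l-S_l'=O(L^{11/9}),\qquad \frac{L^2}{2d^2}\le S_l'\le\frac{\lambda L^2}{d^2},\qquad \frac{L^2}{d^5}\le\#E_l\le\frac{2L^2}{d^5}.
\ee
In particular, $s_N-\sigma_*=o(\sigma_*)$, so that $E_l\subset r\cC^2$. We set $E=\bigcup_lE_l$. The drift $a$ is the sum of the following four divergence free fields.

\medskip
{\bf (i) The shear} is $-\cU(s,x)e_2$. Let $0\le\chi\le1$ be a smooth function on $\R^2$, equal to one for $|\cdot|\le1/4$ and supported in $\{|\cdot|<1/2\}$. In the active phase of the stage $l$, we set
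\[
\chi_j(s,x)=\sum_{Q\in E_l^j}\chi\Big(\frac{(x,s)-Q}{r_j}\Big),\qquad V_j=\bar U\lambda^{-(j-j_0)/3},
\]
and
\be\label{U}
\cU=V+A\chi_{j_0}\sin kx,\qquad V=V_J+\sum_{j=j_0}^{J-1}(V_j-V_{j+1})\chi_j.
\ee
Note that $\cU=V_J$ unless $|s-s_i|\le r_J$ for some $i$. Outside the active phases, $\cU$ depends only on $s$ and takes values in $[0,\bar U]$. It vanishes near $s=0$, its integral over each waiting phase is the corresponding $L$, and it equals $\bar U$ for $s\ge S_I+1$. We choose it so that $\cU$ is smooth, with bounds on the derivatives that are independent of $r$ and $J$. Everywhere, $|\cU|\le\eps/4$.

\medskip
{\bf (ii) The supply} is $a_E^+(s-s_d,z-(x_d,d))$, with $s_d$ and $x_d$ as in Lemma~\ref{lem:cross}. It is supported in the set $\cD=\bigcup_{P\in E}\cD_P$, where
\be\label{DP}
\cD_P=\big\{(s,z):\ h:=s-s_P-s_d\ge r,\ \ |z-(x_P+x_d,d+h)|\le h/2\big\}.
\ee
In the physical time, this flow brings the fresh gas down to the height $d$ above each site.

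\medskip
{\bf (iii) The intake} of the block $G_i$ is $\omega(s-s_i+r_J+2)\,a^-_{G_i}(s,z)$. It is fully on for $s\ge s_i-r_J$, and is supported in
\[
s_i-r_J-1\le s\le s_i+r_J,\qquad |x|\le r_J,\qquad -2r_J\le y\le-r/2.
\]
In the physical time, it carries down the heat released just below the sites.

\medskip
{\bf (iv) The transport} of the block $G_i$ depends on a point $\zeta_i$, to be chosen in the rectangle
\[
\cR=[-L,L]\times[-2L,-r_J].
\]
With $z_*=(0,-r_J)$, it is the field
\[
\xi[\dot\zeta(s)]\Big(\frac{z-\zeta(s)}{r_J}\Big),\qquad \zeta(s)=\zeta_i+\omega\Big(\frac{s-s_i+3L}{L}\Big)(z_*-\zeta_i).
\]
It moves a square rigidly from $\zeta_i$ to $z_*$ during the time interval $[s_i-2L,s_i-L]$, and is supported within $r_J/4$ of $\cR$.

\medskip
The fields (iii) and (iv) are supported in $\{y<0\}$, in pairwise disjoint time intervals inside the active phases. Thus, $|a|\le B_0$, and each derivative of $a$ is bounded independently of $r$, $T_0$, the integers $J_l$ and the points $\zeta_i$. Moreover,
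\be\label{pure}
a=-\cU e_2\quad\hbox{in $\{y\ge0\}\setminus\cD$.}
\ee
The time $S$ is taken sufficiently large in terms of $r$, $S_I$ and $T_0$. In particular,
\be\label{S}
S-S_I\ge4\big(d+(B_0+1)T_0\big).
\ee

We record three properties of (\ref{U}). Let $\delta$ be the distance from $(x,s)$ to $E_l$. By (\ref{sep}), if $\delta\le r_j/5$ then $\chi_i=1$ for all $i\ge j$. Therefore,
\be\label{Vlow}
\cU=U(x)\ \hbox{ if $\delta\le D/5$},\qquad V\ge c\min\big(1,(D/\delta)^{1/3}\big),
\ee
with $c$ independent of $j_0$. Since $\#E_l^j=m^{-2j}\#E_l$ for $j\le J$, and $2-1/3<9/5$, we also have
\be\label{flux}
\int_{S_l'}^{S_l}\!\int_\R|\cU-V_J|\,dx\,ds\le C\sum_{j=j_0}^{J-1}V_jr_j^2m^{-2j}\,\#E_l\le Cd^2\,\#E_l.
\ee
This is where we need the sites to be dense enough.

\subsection{The proof of Theorem~\ref{thm:main}}

We say that the particle \emph{visits} a site $P$ if $|Z_s-z_P(s)|\le r/2$ at the time $s=s_P-2r$. The three propositions below say that there is fuel near every site, that the particle is unlikely to be cooled, and that it visits many sites. In all of them, $r$ is sufficiently large, independently of $T_0$.

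\begin{prop}\label{prop:fuel}
Assume (\ref{gbdd}) and (\ref{front}). Let $b$ be an admissible flow, bounded by $B_0$, that is given by the above construction on $[T_0,T_0+S]$, and suppose that $v\le M$, with $M\ge1$. If $r$ is large, depending on $M$ and $y_1$, then for every $P\in E$ we have
\[
u(s,z)\ge e^{-(p+2\beta)d}\quad\hbox{for $0\le s-s_P+2r\le1$ and $|z-(x_P,-2r)|\le r$.}
\]
\end{prop}

\begin{prop}\label{prop:safe}
For any choice of the points $\zeta_i$, the event $\Omega=\{Y_S\le-(B_0+1)T_0-2d\}$ satisfies $\Pm(\Omega^c)\le Ce^{-\beta d}$.
\end{prop}

\begin{prop}\label{prop:visit}
The points $\zeta_i$ in all the stages can be chosen so that
\[
\sum_{l=1}^I\Pm\big(\hbox{the particle visits a site of $E_l$}\big)\ge\frac{I}{16d^5}.
\]
\end{prop}

{\bf Proof of Theorem~\ref{thm:main}.} We perform the construction, with the points $\zeta_i$ given by Proposition~\ref{prop:visit}, for a sequence of values $r\to\infty$, on consecutive time intervals. The first one starts at $T_0=1$, and each of the others starts one unit of time after the end of the previous one. In the gaps, the next flow is switched on by a smooth cut-off in time. This defines an admissible flow bounded by $B_0$, which depends only on $\nu$ and $\kappa$.

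Assume (\ref{gbdd}) and (\ref{front}). The solution is global because $g$ is bounded. Suppose that $v\le M$ for all times, with $M\ge1$. Fix $\theta<\theta_1<\theta_2<\theta_3=\inf_{y\le-y_1}v_0$, and let $g_0>0$ be the minimum of $g$ on $[\theta_1,M]$. In the physical time, the function
\[
\theta_3\big(1-e^{\alpha(y+y_1+(B_0+1)t)}\big)
\]
is a sub-solution for $v$. Consider one of the above time intervals, with $r$ large. Then $v(S,Z_S)\ge\theta_2$ on $\Omega$, and (\ref{FK}) gives
\[
v(s,Z_s)\ge\theta_2\big(1-\Pm(\Omega^c\,|\,\mathcal F_s)\big).
\]
By Doob's maximal inequality and Proposition~\ref{prop:safe},
\be\label{hot}
\Pm\Big(\inf_{0\le s\le S}v(s,Z_s)<\theta_1\Big)\le\frac{Ce^{-\beta d}}{1-\theta_1/\theta_2}.
\ee
Let $\tau_l$ be the time of the first visit to a site of $E_l$, if there is one. With conditional probability at least $c$, the particle stays within distance one of $Z_{\tau_l}$ during $[\tau_l,\tau_l+1]$. If this happens and the event in (\ref{hot}) does not, then $ug(v)\ge g_0e^{-(p+2\beta)d}$ along this piece of the trajectory, by Proposition~\ref{prop:fuel}. We now use (\ref{FK}) at $s=0$ and Proposition~\ref{prop:visit}:
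\[
M\ge v(0,Z_0)\ge g_0e^{-(p+2\beta)d}\,I\,\Big(\frac{c}{d^5}-\frac{Ce^{-\beta d}}{1-\theta_1/\theta_2}\Big).
\]
As $I\ge e^{(p+3\beta)d}$, the right side tends to infinity with $r$. This contradiction shows that $v$ is unbounded.~$\Box$

\section{A lower bound on the fuel}\label{sec:fuel}

In this section we prove Proposition~\ref{prop:fuel}. The supply flow moves the fresh gas faster than a flame can burn it, and the shear then lets a fraction of about $e^{-pd}$ through.

\medskip
{\bf Step 1. The gas is fresh far above the front.} In the physical time, let $f=Me^{-\alpha(y-y_1-(B_0+1)t)}$. By (\ref{alpha}),
\[
\partial_tf+b\cdot\nabla f-\max(\nu,\kappa)\Delta f\ge\gamma f,\qquad\Delta f\ge0.
\]
Since $ug(v)\le\gamma v$, the comparison principle gives first $v\le f$ and then $1-u\le f$.

\medskip
{\bf Step 2. It stays fresh in a narrow cone.} We return to the backward time. Fix $P\in E$, and set $h=s-s_P-s_d$ and $w=z-(x_P+x_d,d+h)$. In the cone $\{h\ge2r,\ |w|\le\eps h,\ s\le S\}$, we have $a=(1-\cU)e_2$, by Lemma~\ref{lem:cantor}. The function
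\[
\phi=e^{-\alpha\eps h}\big(\cosh\alpha w_1+\cosh\alpha w_2\big)
\]
satisfies there $\Delta\phi=\alpha^2\phi$ and
\[
\partial_s\phi+a\cdot\nabla\phi+\max(\nu,\kappa)\Delta\phi\le\Big(-\alpha\eps+\frac{\alpha\eps}4+\frac{\alpha\eps}4\Big)\phi\le-\gamma\phi.
\]
On the lateral boundary of the cone, $\phi\ge1/2$. On its base $s=S$, we have $y\ge h/2$ and $h\ge S-S_I$. Thus, if $d\ge y_1$, then (\ref{S}) gives $f\le Me^{-\alpha h/4}\le M\phi$ on the base. The comparison principle for (\ref{back}), applied as in Step 1, shows that $v\le2M\phi$ and $1-u\le2M\phi$ in the cone. At $h=2r$ and $w=0$, we get
\be\label{tip}
u\big(s_P+s_d+2r,\,(x_P+x_d,\,d+2r)\big)\ge1-4Me^{-2\alpha\eps r}\ge\frac12.
\ee

\medskip
{\bf Step 3. Crossing the layer.} By (\ref{tip}) and (\ref{harnack}),
\[
u(s,(x,d))\ge\frac12e^{-C_1r}\quad\hbox{for $|s-s_P-s_d|\le1$ and $|x-x_P-x_d|\le1$.}
\]
In the region $0\le y\le d$, $|(x,s)-P|\le C_0d$, the drift equals $-U(x)e_2$, by (\ref{pure}) and (\ref{Vlow}). In addition, $x_P$ is a multiple of the period of $U$, and $g\le\gamma_1$. The Feynman--Kac formula for $u$ and Lemma~\ref{lem:cross} give
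\[
u(s_P,(x_P,y_0))\ge\frac12e^{-C_1r}\,\E[e^{-\gamma_1\tau};\mathcal A]\ge cd^{-2}e^{-pd-C_1r}.
\]
One more application of (\ref{harnack}) shows that $u\ge cd^{-2}e^{-pd-2C_1r}$ at the points listed in Proposition~\ref{prop:fuel}. Since $2C_1r\le\beta d$, this is larger than $e^{-(p+2\beta)d}$ for large $r$.~$\Box$

\section{Keeping the particle away from the cold gas}\label{sec:safe}

In this section we prove Proposition~\ref{prop:safe}, in a more precise form. Let $\Omega_l$ be the event that $(s,Z_s)\notin\cD$ for $s\le S_l$ and that, in each of the first $l$ stages, the particle starts the active phase within $L/2$ of the point $(0,-L)$ and stays in $\{y<r_J\}$ during that phase. Let $\Omega_0$ be the sure event. We will show that, for any choice of the points $\zeta_i$,
\be\label{step}
\Pm(\Omega_{l-1}\setminus\Omega_l)\le Ce^{-qd},\qquad \Pm(\Omega_I\setminus\Omega)\le Ce^{-qd}.
\ee
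It follows from (\ref{step}) and the choice of $I$ that
\be\label{allsafe}
\Pm(\Omega_I^c)+\Pm(\Omega^c)\le Ce^{-\beta d}.
\ee
We will use the exponential bounds for a continuous martingale with $\cM_0=0$ and $d\langle\cM\rangle_\tau\le Cd\tau$: for positive $a_1,a_2,T$,
\be\label{mart}
\Pm(\cM_\tau\ge a_1+a_2\tau\hbox{ for some }\tau)\le e^{-ca_1a_2},\qquad
\Pm\Big(\sup_{\tau\le T}|\cM_\tau|\ge a_1\Big)\le2e^{-ca_1^2/T}.
\ee

\subsection{The waiting phases and the final phase}

Let $l\ge2$, and let $L'$ be the value of $L$ in the stage $l-1$. The cones $\cD_P$ of the first $l-1$ stages lie, for $s\ge S_{l-1}$, in the set
\be\label{old}
y\ge4L'+(s-S_{l-1})/2.
\ee
The other cones are empty during the waiting phase of the stage $l$. On $\Omega_{l-1}$, we have $Y_{S_{l-1}}\le L'$, and until the particle meets $\cD$ its drift is $-\cU(s)e_2$, with $\cU\ge0$. By (\ref{mart}), it reaches the set (\ref{old}) during the waiting phase with probability at most $e^{-cL'}\le e^{-qd}$. For $l=1$, there are no cones to avoid.

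If $J$ is large, then $|Z_{S_{l-1}}|\le L/4$ outside an event of probability $e^{-qd}$, because $|a|\le B_0$. During the waiting phase, the drift moves the particle by $-Le_2$. By (\ref{sizes}), the Brownian displacement exceeds $L/4$ with probability at most $Ce^{-cd^2}$. Thus, on $\Omega_{l-1}$ and outside an event of probability $Ce^{-qd}$, the particle avoids $\cD$ during the waiting phase and ends it within $L/2$ of $(0,-L)$.

The same argument shows that it avoids $\cD$ in the final phase. Its drift is then $-\bar Ue_2$ for $s\ge S_I+1$, and the second bound in (\ref{step}) follows if $S$ is large enough.

\subsection{The probability of hitting one cone}

We now work in the active phase of the stage $l$. The \emph{shear process} is the diffusion with generator $\kappa\Delta-\cU\partial_y$. We keep the notation $(X,Y)$ for it. The oscillating part of its drift is removed by a bounded corrector. Indeed, by It\^o's formula,
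\[
d\Big(Y-\frac{A}{\kappa k^2}\chi_{j_0}(s,X)\sin kX\Big)=(-V+\mathcal E)\,ds+d\cM,\qquad d\langle\cM\rangle\le Cds,
\]
where $\cM$ is a stochastic integral. The error $\mathcal E$ comes from the derivatives of $\chi_{j_0}$. It is bounded by $C/D$ and vanishes outside the support of $\chi_{j_0}$, while $V\ge c$ on this support, by (\ref{Vlow}). Hence, for large $r$ and $s'\ge s$,
\be\label{corr}
Y_{s'}-Y_s\le C+\cM_{s'}-\cM_s-\frac12\int_s^{s'}V(s'',X_{s''})\,ds''.
\ee

For $P\in E_l$, let $\Pi_P(s,x)$ be the probability that the shear process that starts from $(x,1)$ at a time $s\in[S_l',S_l]$ meets $\cD_P$ before the time $S_l$.

\begin{lem}\label{lem:one}
The integer $j_0$ can be chosen so that, for every $P\in E_l$,
\[
\sum_{\square}\sup_{\square}\Pi_P\le Cd^2e^{-qd},
\]
where the sum is over the squares of the unit grid in the $(s,x)$-plane.
\end{lem}
{\bf Proof.} Until the last line of the proof, the constants are independent of $j_0$. Set $\delta=\max(|(x,s)-P|,D/10)$, so that $C_0d\le\delta/4$, and normalize $\cM_s=0$. Suppose that the process meets $\cD_P$ at a time $s'$, and let $h=s'-s_P-s_d$. By (\ref{DP}), we have $Y_{s'}\ge d+h/2$ and $|(X_{s'},s')-P|\le C_0d+h$. As $d$ is large, (\ref{corr}) implies that
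\be\label{hit}
\cM_{s'}\ge\frac h2+\frac12\int_s^{s'}V\,ds''.
\ee

If $s'\ge s_P+\delta$, then $h\ge3(s'-s_P)/4$ and $s'-s\le2(s'-s_P)$. Thus, $\cM_{s'}\ge\delta/8+(s'-s)/8$, which has probability at most $e^{-c\delta}$. The probability that $|X-x|$ exceeds $\delta/4$ before the time $s_P+\delta$ is at most $2e^{-c\delta}$. Outside these two events, we have $s'-s\le2\delta$, and the path $(X_{s''},s'')$, $s\le s''\le s'$, stays within $2\delta$ of $P$. There are two cases.

If $\delta=D/10$, then $\cU=U$ along the path, by (\ref{Vlow}). By (\ref{eig}), $e^{qY}\varphi(X)$ is a positive local martingale in that region. So the height $d$ is reached with probability at most $Ce^{-qd}$.

If $\delta>D/10$, then
\[
\delta=|(x,s)-P|\le\delta/4+(s'-s)+C_0d+h,
\]
so that $(s'-s)+h\ge\delta/2$. By (\ref{Vlow}), $V\ge c(D/\delta)^{1/3}$ along the path, and (\ref{hit}) gives $\cM_{s'}\ge cD^{1/3}\delta^{2/3}$. By (\ref{mart}), this has probability at most $2\exp(-cD^{2/3}\delta^{1/3})$.

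Altogether,
\[
\Pi_P(s,x)\le Ce^{-qd}\,{\bf 1}_{\{|(x,s)-P|\le D/10\}}+C\exp\big(-cD^{2/3}\delta^{1/3}\big).
\]
The sum over the squares is at most $CD^2(e^{-qd}+e^{-cD})$. It remains to fix $j_0$ so that $D\ge\max(40C_0,q/c)\,d$.~$\Box$

\subsection{The active phases}

Assume that the particle starts the active phase in $\{y<0\}$. By (\ref{pure}), it moves as the shear process while it is in $\{y\ge0\}\setminus\cD$. Define $\cM$ for the particle by the same stochastic integral as above. If the particle climbs from $y=0$ to $y=r_J$ before meeting $\cD$, then the oscillation of $\cM$ over the active phase is at least $r_J-C$, by (\ref{corr}). This has probability $o(1)$, since $S_l-S_l'=o(r_J^2)$, and so less than $e^{-qd}$ for large $J$. By (\ref{old}) and (\ref{sizes}), the cones of the earlier stages lie above $y=r_J$, while those of the later stages are still empty.

It remains to bound the probability that the first point of $\cD$ met by the particle is in a cone of the current stage. Let $\sigma_1<\sigma_2<\dots$ be the successive times in the active phase at which the particle reaches $y=1$ after having been in $\{y\le0\}$. By the strong Markov property, this probability is at most
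\be\label{exc}
\E\sum_j\sum_{P\in E_l}\Pi_P(\sigma_j,X_{\sigma_j}).
\ee
Fix a unit square $\square$, and let $s_\square$ be its last time. After each $\sigma_j$, the particle stays within $1/2$ of $Z_{\sigma_j}$ for one unit of time with conditional probability at least $c$. If this happens and $(\sigma_j,X_{\sigma_j})\in\square$, then $j$ is the last index with $(\sigma_j,X_{\sigma_j})\in\square$, and $Z_{s_\square}$ lies in a fixed rectangle of area $2$. By (\ref{nash}) and (\ref{sizes}), the expected number of indices with $(\sigma_j,X_{\sigma_j})\in\square$ is therefore at most $Cd^2/L^2$. Lemma~\ref{lem:one} and (\ref{sizes}) now bound (\ref{exc}) by
\[
\frac{Cd^2}{L^2}\cdot\frac{2L^2}{d^5}\cdot Cd^2e^{-qd}\le Ce^{-qd}.
\]
This proves (\ref{step}), and with it Proposition~\ref{prop:safe}.~$\Box$

\section{A lower bound on the number of visits}\label{sec:visit}

We now prove Proposition~\ref{prop:visit}. The sites of one block collect the particle from a very sparse set, and the law of the particle might avoid this set. We rule this out by choosing the points $\zeta_i$ at random. First, we check that the particle stays within reach of the transport flows. Fix a stage, and let $\cR'$ be the set of points of $\cR$ at a distance at least $r_J$ from its boundary.

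\begin{lem}\label{lem:tight}
For any choice of the points $\zeta_i$ and any $s\in[S_l',S_l]$, we have $\Pm(Z_s\in\cR')\ge3/4$.
\end{lem}
{\bf Proof.} By (\ref{allsafe}), we may work on $\Omega_l$. Then the particle starts the active phase within $L/2$ of $(0,-L)$, avoids $\cD$, and stays below $y=r_J$. Its drift is $-\cU e_2$ whenever $|X|\ge L+r_J$ or $Y\le-2L-r_J$.

To reach $|x|=L+2r_J$, it needs a Brownian displacement of at least $r_J$, which has probability $o(1)$. To reach $y=-2L-2r_J$, it has to cross the strip $\Sigma=\{-2L-2r_J\le y\le-2L-r_J\}$. The constant part of the drift moves it by at most $V_J(S_l-S_l')=O(L^{8/9})=o(r_J)$. So a crossing requires either a Brownian displacement of at least $r_J/3$, or
\[
\int_{S_l'}^{S_l}|\cU-V_J|(s,X_s)\,{\bf 1}_\Sigma(Z_s)\,ds\ge r_J/3.
\]
By (\ref{nash}), (\ref{sizes}) and (\ref{flux}), the mean of this integral is at most
\[
\frac{Cd^2}{L^2}\cdot r_J\cdot Cd^2\,\#E_l\le\frac{Cr_J}d.
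\]
Hence, outside an event of probability $C/d$, the particle stays in the rectangle $|x|\le L+2r_J$, $-2L-2r_J\le y\le r_J$. The complement of $\cR'$ in this rectangle has area at most $CLr_J$. By (\ref{nash}), the probability that $Z_s$ lies in it is at most $Cd^2r_J/L=C/d$.~$\Box$

\begin{lem}\label{lem:block}
Let the particle start from a point $z\in\cR'$ at the time $s_i-2L$, and let $\zeta_i$ be uniformly distributed in $\cR$ and independent of $W$. Then the particle visits a site of $G_i$ with probability at least $m^{2J}/(4L^2)$.
\end{lem}
{\bf Proof.} {\bf Step 1. The transport.} Set $s_*=s_i-r_J-1$ and $Q_*=\{z':|z'-z_*|\le r_J/40\}$. For $s_i-2L\le s\le s_*$, we have $\cU=V_J$ and there is no intake. Let
\[
F_s=-V_J(s-s_i+2L)e_2+\sqrt{2\kappa}\,(W_s-W_{s_i-2L}).
\]
With probability at least $1/2$, we have $|F_s|\le r_J/40$ on this whole time interval. If, in addition, $|z-\zeta_i|\le r_J/16$, then the particle stays in the rigidly moving square, and $Z_s=\zeta(s)+z-\zeta_i+F_s$. In particular, $Z_{s_*}=z_*+z-\zeta_i+F_{s_*}$. All such points $\zeta_i$ lie in $\cR$, and $|\cR|\le4L^2$. Averaging over $\zeta_i$, we conclude that
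\be\label{unif}
\hbox{the law of $Z_{s_*}$ is at least $(8L^2)^{-1}$ times the Lebesgue measure on $Q_*$.}
\ee
After the time $s_*$, the drift does not depend on $\zeta_i$.

{\bf Step 2. The intake.} For $P\in G_i$, let $\mathcal V_P$ be the event that $Z_{s_*}\in Q_*$ and $(s,Z_s)\in\cN_P^-$ for all $s\in[s_*+1,s_P-2r]$. On this event, the particle visits $P$. These events are disjoint. Indeed, if $\mathcal V_P$ and $\mathcal V_{P'}$ both hold and $s_P\le s_{P'}$, then at the time $s=s_P-2r$ we have
\[
|P-P'|=|z_P(s)-z_{P'}(s)|\le4\eps r+\eps|P-P'|,
\]
and $P=P'$ by (\ref{sep}).

Since $\nabla\cdot a=0$, the Lebesgue measure is invariant, and the time reversal of the diffusion under this measure is the diffusion with the drift $-a$. That is,
\be\label{rev}
\int_{\R^2}\Pm\big(\mathcal V_P\,|\,Z_{s_*}=z'\big)\,dz'=\int_{\R^2}\Pm^*_{z''}(\mathcal V_P)\,dz'',
\ee
where under $\Pm^*_{z''}$ the process starts from $z''$ at the time $s_P-2r$ and runs toward smaller $s$. Let $|z''-(x_P,-2r)|\le1$. In the cone $\cN_P^-$, for $s\ge s_*+1$, we have $a=(1-\cU)e_2$. So the drift of the reversed process relative to the axis $z_P(s)$ is at most $\eps/4$. The half-width of the cone is $2\eps r$ initially and grows at the rate $\eps$. By (\ref{mart}), the reversed process stays in the cone down to the time $s_*+1$ with probability at least $1-Ce^{-cr}$. It is then within $r_J/50$ of $z_*$, and it is in $Q_*$ one unit of time later with probability $1-o(1)$. Thus, $\Pm^*_{z''}(\mathcal V_P)\ge1/2$, and the integrals in (\ref{rev}) are at least $2$. We finish by using (\ref{unif}) and summing over the $m^{2J}$ sites of the block.~$\Box$

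\medskip
{\bf Proof of Proposition~\ref{prop:visit}.} Let the points $\zeta_i$ of all the stages be independent, uniformly distributed in their rectangles, and independent of $W$. In a given stage, let $\pi_i$ be the probability, over these points and $W$, of a visit to at least one of the first $i$ blocks, with $\pi_0=0$. The trajectory up to the time $s_i-2L$ is independent of $\zeta_i$, and it determines whether an earlier block has been visited. Lemmas~\ref{lem:tight} and~\ref{lem:block} give
\[
\pi_i\ge\pi_{i-1}+\frac{m^{2J}}{4L^2}\Big(\frac34-\pi_{i-1}\Big)_+.
\]
Hence, either $\pi_N\ge1/2$ or $\pi_N\ge Nm^{2J}/(16L^2)$. In both cases, $\pi_N\ge1/(16d^5)$. Summing over the stages, we see that the required inequality holds on average over the points $\zeta_i$. So it holds for some choice of them.~$\Box$

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{A uniform bound for fast reactions}\label{sec:bound}

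In this section we prove Theorem~\ref{thm:bound}. Now $x\in\R^n$, the norm is Euclidean, and $t$ and $s$ are both physical times. We write $\mu=ug(v)$, and $G_a(t,x)$ is the heat kernel with diffusivity $a$. A decomposition into hot and cold regions is also used in~\cite{LR}, for $b=0$. Here it is carried out by killing the adjoint solution in the cold region.

The parabolic rescaling by a factor $R$ multiplies $b_0$ by $R$ and $g$ by $R^2$, and does not change $\|\Psi\|_{L^\infty}$. It is thus enough to find $\gamma_*$, depending only on $n,\nu,\kappa$ and $\|\Psi\|_{L^\infty}$, such that the conclusion holds when
\be\label{norm}
\|b_0\|_{L^\infty}\le1,\qquad g(v)\ge\gamma_*\ \hbox{ for $v\ge M_0$},
\ee
with some $M_0>0$. We extend the flow to $t<0$ by its value at $t=0$. For $a\in\{\nu,\kappa\}$, let $\Gamma_a(t,x;s,y)$ be the fundamental solution for
\[
\mathcal L_a=\partial_t+b\cdot\nabla-a\Delta=\partial_t+b_0\cdot\nabla-\nabla\cdot\big((a\,{\rm Id}-\Psi)\nabla\big).
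\]
The Gaussian bounds of Aronson~\cite{Aronson} (see also~\cite{Osada}) hold for $t-s\le1$. Iterating them, we obtain $A_0\ge2$, depending only on $n,\nu,\kappa$ and $\|\Psi\|_{L^\infty}$, such that for all $\tau=t-s>0$,
\be\label{aronson}
A_0^{-1-\tau}G_{1/A_0}(\tau,x-y)\le\Gamma_a(t,x;s,y)\le A_0^{1+\tau}G_{A_0}(\tau,x-y).
\ee
In Sections~\ref{sec:cool} and~\ref{sec:far}, the constants depend only on $n$ and $A_0$.

\subsection{Cooling near the cold set}\label{sec:cool}

Fix $x_0\in\R^n$ and a time $t_0>0$ less than the existence time of the solution. Define the cold set
\[
\cK=\{s\le0\}\cup\{(s,y):\ 0<s\le t_0,\ v(s,y)\le M_0\}.
\]
For $s\le t_0$, let $\delta(s,y)$ be the distance from $(s,y)$ to $\cK$, in the metric $\max(|s-s'|,|y-y'|)$. Let $h$ be the indicator function of $\{s\le0\}\cup\{0<s\le t_0,\ v\le2M_0\}$, and let $\Gamma^h$ be the fundamental solution for $\mathcal L_\kappa+h$. Then $e^{-(t-s)}\Gamma_\kappa\le\Gamma^h\le\Gamma_\kappa$. We set $\varrho(s,y)=\Gamma^h(t_0,x_0;s,y)$. The Duhamel formula for the constant function gives
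\[
\int\varrho(s,y)\,dy+\int_s^{t_0}\!\!\int\varrho h=1\quad\hbox{for all $s<t_0$.}
\]
As $(\mathcal L_\kappa+h)v=hv+\mu$ and $hv\le2M_0h$, the Duhamel formula for $v$ gives
\be\label{duh}
v(t_0,x_0)\le\max(K,2M_0)+\int_0^{t_0}\!\!\int\varrho\mu.
\ee
The next lemma says that $\varrho$ cannot spend much time near the cold set.

\begin{lem}\label{lem:cool}
There is $C_2>0$ such that $\int_{-\infty}^{t_0}\int\varrho\,e^{-C_2\delta}\,dy\,ds\le C$.
\end{lem}
{\bf Proof.} Set
\[
\Theta(s,y)=\int_{-\infty}^se^{-(s-s')}\int\Gamma^h(s,y;s',y')h(s',y')\,dy'ds'.
\]
By the Chapman--Kolmogorov identity, $\iint\varrho\,\Theta\le\iint\varrho h\le1$. So it suffices to show that $\Theta\ge ce^{-C_2\delta}$.

Let $\delta=\delta(s,y)$, let $(s_1,y_1)$ be a nearest point of $\cK$, and let $s'\in[s-2\delta-2,s-2\delta-1]$. Then $\delta+1\le s_1-s'\le3\delta+2$. We claim that
\be\label{half}
\int\Gamma_\kappa(s_1,y_1;s',y')h(s',y')\,dy'\ge\frac12.
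\ee
This is clear if $s'\le0$. If $s'>0$, it follows from $\mathcal L_\kappa v\ge0$, which gives
\[
M_0\ge v(s_1,y_1)\ge2M_0\int\Gamma_\kappa(s_1,y_1;s',y')(1-h(s',y'))\,dy'.
\]
By the upper bound in (\ref{aronson}), the complement of a ball $B$ of radius $C(1+\delta)$ around $y_1$ contributes at most $1/4$ to (\ref{half}), and the kernel is at most $Ce^{C\delta}$. Hence, $\int_Bh(s',y')dy'\ge ce^{-C\delta}$. By the lower bound in (\ref{aronson}), $\Gamma^h(s,y;s',y')\ge ce^{-C\delta}$ for $y'\in B$. Integration in $s'$ finishes the proof.~$\Box$

\subsection{The heat released in the remote past}\label{sec:far}

The constant $C_2$ does not depend on $\gamma_*$. This allows us to make the fuel decay at the same rate.

\begin{lem}\label{lem:decay}
If $\gamma_*$ is large enough, depending only on $n$ and $A_0$, then $u\le CKe^{-C_2\delta}$ for $0\le t\le t_0$.
\end{lem}
{\bf Proof.} We may assume that $\delta=\delta(t,x)\ge1$. In the cylinder $Q=(t-\delta,t]\times B_\delta(x)$, we have $\mathcal L_\nu u+\gamma_*u\le0$. The function
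\[
\phi(t',x')=\gamma_*\int_{-\infty}^{t'}e^{-\gamma_*(t'-s)}\int\Gamma_\nu(t',x';s,y){\bf 1}_{Q^c}(s,y)\,dy\,ds
\]
solves $\mathcal L_\nu\phi+\gamma_*\phi=0$ in $Q$ and equals one on the bottom of $Q$. The complement of a ball contains a half-space through each of its boundary points. So, if $\gamma_*\ge1$, then $\phi\ge c$ on the lateral boundary, by (\ref{aronson}). Therefore, $u\le CK\phi$ in $Q$. For $\gamma_*\ge4\log A_0$, the upper bound in (\ref{aronson}) gives
\[
\phi(t,x)\le e^{-\gamma_*\delta}+C\gamma_*\int_0^\infty\exp\Big(-\frac{3\gamma_*\tau}4-\frac{\delta^2}{8A_0\tau}\Big)d\tau\le e^{-\gamma_*\delta}+Ce^{-\delta\sqrt{\gamma_*/(4A_0)}}.
\]
We take $\gamma_*\ge\max(C_2,4A_0C_2^2)$.~$\Box$

\medskip
This fixes $\gamma_*$. Next, the amount of fuel burnt in a cylinder is controlled by the amount that was available. Let $0\le s<t\le t_0$ and $R=\sqrt{t-s}\le1$. Since $u(t,\cdot)\ge0$, the Duhamel formula gives
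\[
\int_s^t\!\!\int\Gamma_\nu(t,x';s',y)\mu(s',y)\,dy\,ds'\le\int\Gamma_\nu(t,x';s,y)u(s,y)\,dy.
\]
We integrate this against $\Gamma_\nu(t+R^2,x;t,x')dx'$ and use (\ref{aronson}). The result is
\be\label{morrey}
\int_s^t\!\!\int_{|y-x|\le\sqrt nR}\mu\le CR^n\int G_{A_0}(2R^2,x-y)u(s,y)\,dy\le CKR^n.
\ee

Divide the set $\{s\le t_0-1\}$ into unit space-time cubes $Q$, and extend $\mu$ by zero for $s<0$. The function $\delta$ is $1$-Lipschitz, so (\ref{morrey}) and Lemma~\ref{lem:decay} give
\be\label{muQ}
\int_Q\mu\le CK\inf_Qe^{-C_2\delta}.
\ee
For the cubes that meet $\{s=0\}$, we use here that $\delta\le1$ in $Q$ and cover the spatial cube by $CR^{-n}$ balls as in (\ref{morrey}).

Let $Q^-$ be the cube $Q$ shifted back in time by $\lceil2A_0^2\rceil$. For $(s,y)\in Q$ and $(s',y')\in Q^-$, the bounds (\ref{aronson}) show that $\Gamma^h(s+1,x;s,y)\le C\,\Gamma^h(s+1,x;s',y')$ for all $x$. By the Chapman--Kolmogorov identity, $\sup_Q\varrho\le C\inf_{Q^-}\varrho$. Combining this with (\ref{muQ}) and Lemma~\ref{lem:cool}, we obtain, with $t_1=(t_0-1)_+$,
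\be\label{far}
\int_0^{t_1}\!\!\int\varrho\mu\le CK\sum_Q\int_{Q^-}\varrho\,e^{-C_2\delta}\le CK.
\ee

\subsection{The heat released in the last unit of time}

From now on, the constants may also depend on $\nu$, $\kappa$, $\|b\|_{L^\infty}$, $K$, $M_0$ and the constants in (\ref{growth}), but not on $(t_0,x_0)$. Let $\mu_1=\mu{\bf 1}_{[t_1,t_0]}$. We write $*$ for the space-time convolution over the times after $t_1$, and $\|\cdot\|$ for the supremum over $[t_1,t_0]\times\R^n$.

The part of the integral in (\ref{duh}) that is not covered by (\ref{far}) is at most $H(t_0,x_0)$, where $\mathcal L_\kappa H=\mu_1$ and $H(t_1,\cdot)=0$. As $\nabla\cdot b=0$, we have
\[
H=G_\kappa*\mu_1-\nabla G_\kappa*(bH),\qquad G_\nu*\mu_1=e^{\nu(t-t_1)\Delta}u(t_1,\cdot)-u-\nabla G_\nu*(bu).
\]
Recall that $\|\nabla G_a(\tau,\cdot)\|_{L^1}\le C\tau^{-1/2}$. The singular Gronwall inequality~\cite[Lemma 7.1.1]{Henry} and the bound $0\le u\le K$ give
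\be\label{near}
\|H\|\le C\|G_\kappa*\mu_1\|,\qquad\|G_\nu*\mu_1\|\le C.
\ee
If $\nu\ge\kappa$, then $G_\kappa\le(\nu/\kappa)^{n/2}G_\nu$, as in~\cite{MP}. So $\|H\|\le C$, and $v(t_0,x_0)\le C$ by (\ref{duh}) and (\ref{far}).

Let $\nu<\kappa$. By (\ref{growth}), there is $\vartheta\in(0,\nu/\kappa)$ with $\rho(1-\vartheta)<1$. Define $\kappa'>0$ by $1/\kappa=\vartheta/\nu+(1-\vartheta)/\kappa'$, so that $G_\kappa=CG_\nu^\vartheta G_{\kappa'}^{1-\vartheta}$. By (\ref{morrey}), summed over a grid of cubes, each dyadic range of time lags contributes at most $C$ to $G_{\kappa'}*\mu_1$. For $\sigma\in(0,1]$, we apply H\"older's inequality and (\ref{near}) to the time lags larger than $\sigma$, and the trivial bound to the others:
\be\label{holder}
\|G_\kappa*\mu_1\|\le C\big(\log(2/\sigma)\big)^{1-\vartheta}+\sigma\|\mu_1\|.
\ee
Let $T$ be less than the existence time, let $M_T$ be the supremum of $v$ on $[0,T]\times\R^n$, and let $t_0\le T$. We take $\sigma=\exp(-ZM_T^\rho)$, with $Z>0$ as in (\ref{growth}), so that $\sigma\|\mu_1\|\le C$. Then (\ref{duh}), (\ref{far}), (\ref{near}) and (\ref{holder}) give
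\[
M_T\le C+CM_T^{\rho(1-\vartheta)}.
\]
Since $\rho(1-\vartheta)<1$, this bounds $M_T$ independently of $T$. In both cases, the solution is global and uniformly bounded, which proves Theorem~\ref{thm:bound}.~$\Box$

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture, Ann. Math. {\bf 107}, 1978, 287--296.

\bibitem{ACM} G. Alberti, G. Crippa and A. Mazzucato, Exponential self-similar mixing by incompressible flows, J. Amer. Math. Soc. {\bf 32}, 2019, 445--490.

\bibitem{Aronson} D.G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Sc. Norm. Sup. Pisa {\bf 22}, 1968, 607--694.

\bibitem{AS} D.G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, Arch. Ration. Mech. Anal. {\bf 25}, 1967, 81--122.

\bibitem{BHKR} H. Berestycki, F. Hamel, A. Kiselev and L. Ryzhik, Quenching and propagation in KPP reaction-diffusion equations with a heat loss, Arch. Ration. Mech. Anal. {\bf 178}, 2005, 57--80.

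\bibitem{CQ} X. Chen and Y. Qi, Propagation of local disturbances in reaction diffusion systems modeling quadratic autocatalysis, SIAM J. Appl. Math. {\bf 69}, 2008, 273--282.

\bibitem{CX} P. Collet and J. Xin, Global existence and large time asymptotic bounds of $L^\infty$ solutions of thermal diffusive combustion systems on $\R^n$, Ann. Sc. Norm. Sup. Pisa {\bf 23}, 1996, 625--642.

\bibitem{DPA} J. Daou, P. Pearce and F. Al-Malki, Taylor dispersion in premixed combustion: questions from turbulent combustion answered for laminar flames, Phys. Rev. Fluids {\bf 3}, 2018, 023201.

\bibitem{DA} R. Douaifia and S. Abdelmalek, Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains, arXiv:2612.17022, 2026.

\bibitem{HR} F. Hamel and L. Ryzhik, Non-adiabatic KPP fronts with an arbitrary Lewis number, Nonlinearity {\bf 18}, 2005, 2881--2902.

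\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HLV} M.A. Herrero, A.A. Lacey and J.J.L. Vel\'azquez, Global existence for reaction-diffusion systems modelling ignition, Arch. Ration. Mech. Anal. {\bf 142}, 1998, 219--251.

\bibitem{LRR} J. La, J.-M. Roquejoffre and L. Ryzhik, A uniform bound for solutions to a thermo-diffusive system, arXiv preprint, 2023.

\bibitem{LR} Leontev and L. Ryzhik, preprint, 2026. The results and the method are quoted here from the accounts in~\cite{W1,W2}.

\bibitem{MX} S. Malham and J. Xin, Global solutions to a reactive Boussinesq system with front data on an infinite domain, Comm. Math. Phys. {\bf 193}, 1998, 287--316.

\bibitem{MP} R.H. Martin and M. Pierre, Nonlinear reaction-diffusion systems, in {\it Nonlinear Equations in the Applied Sciences}, Academic Press, 1992, 363--398.

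\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. {\bf 80}, 1958, 931--954.

\bibitem{Osada} H. Osada, Diffusion processes with generators of generalized divergence form, J. Math. Kyoto Univ. {\bf 27}, 1987, 597--619.

\bibitem{Taylor} G.I. Taylor, Dispersion of soluble matter in solvent flowing slowly through a tube, Proc. Roy. Soc. London A {\bf 219}, 1953, 186--203.

\bibitem{W1} W. Wang, Uniform bounds for a thermo-diffusive system beyond exponential growth, arXiv:2609.06741, 2026.

\bibitem{W2} W. Wang, Blowup profiles for a thermo-diffusive system, arXiv:2612.47828.

\bibitem{Weinberg} F.J. Weinberg, Combustion temperatures: the future?, Nature {\bf 233}, 1971, 239--241.

\end{thebibliography}

\end{document}
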